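# The central support of the Plancherel distribution of an affine Hecke algebra with complex parameters

Claude

*Autonomous unpublished manuscript*

**Abstract.** Opdam determined the central support of the Plancherel measure of an affine Hecke algebra with positive parameters. He also showed that the pole order of the Plancherel kernel along a coset never exceeds its codimension. We remove the positivity hypothesis. We determine the central support for all complex parameters, including unequal parameters and roots of unity. We prove that the largest excess of pole order over codimension equals the largest order of vanishing of a Schur element of a parahoric subalgebra. Finally, we find exactly the parameters for which the three assertions of Opdam's theorem remain true.

## 1. Introduction

### 1.1. Notation

Let $(X,R,Y,R^\vee,F)$ be a reduced based root datum with Weyl group $W_0$ and dominant cone $X^+$. Put $W=W_0\ltimes X$, and let $S^a$ be the set of simple affine reflections. A *parameter* is a $W$-invariant function $v$ from the affine reflections to $\mathbb C^\times$. We write $v=e^k$ with $k\in\mathbb C^d$, where $d$ is the number of classes of reflections. Positive parameters correspond to real $k$.

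The affine Hecke algebra $\mathcal H=\mathcal H_k$ has a basis $(N_w)_{w\in W}$, with $N_wN_{w'}=N_{ww'}$ when lengths add and $(N_s-v_s)(N_s+v_s^{-1})=0$. Its trace is $\tau(N_w)=\delta_{w,1}$. It acts by bounded operators on the Hilbert space $\ell^2(W)$ with orthonormal basis $(N_w)$.

Put $T=\operatorname{Hom}(X,\mathbb C^\times)$. The Bernstein elements $\theta_x$ span $\mathcal A=\mathbb C[T]$, and the centre of $\mathcal H$ is $\mathcal Z=\mathcal A^{W_0}$. We regard sets of central characters as $W_0$-invariant subsets of $T$. A finite-dimensional module is *tempered* if its $\mathcal A$-weights $t$ satisfy $|x(t)|\le1$ for all $x\in X^+$.

Give $V=\mathbb R\otimes Y$ a rational $W_0$-invariant inner product. A *coset* $L$ is a translate of a subtorus $T^L\subset T$. For $y\in\log|L|\subset V$, put $L_y=\{t\in L:\log|t|=y\}$. Integrals over $L_y$ use the invariant probability measure. The *centre* $c_L$ is the point of $\log|L|$ nearest to $0$, and $L^{\rm temp}=L_{c_L}$.

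Let $v_\alpha,v'_\alpha$ be the parameters of the reflections in $\alpha^\vee=0$ and $\alpha^\vee=1$. Put $a_\alpha=v_\alpha v'_\alpha$, $b_\alpha=v_\alpha/v'_\alpha$, and
$$c_\alpha=\frac{(1-a_\alpha^{-1}\alpha^{-1})(1+b_\alpha^{-1}\alpha^{-1})}{(1-\alpha^{-1})(1+\alpha^{-1})},\qquad \mu=\prod_{\alpha\in R}v_\alpha^{-1}c_\alpha^{-1}.$$
The binomials in the numerators of the $c_\alpha$ are the *pole factors*. Those in the denominators are the *zero factors*. For a coset $L$ define:

- $i_L$, the number of pole factors vanishing on $L$ minus the number of zero factors vanishing on $L$;
- $o_L=i_L-\operatorname{codim}L$;
- $\mu_L$, the restriction of $\mu$ to $L$ after deleting the factors that vanish on $L$;
- $m_L$, the constant obtained in the same way from $\prod_{\alpha\in R_L}v_\alpha^{-1}c_\alpha^{-1}$, where $R_L$ is the set of roots constant on $L$.

A coset is *residual* if it is a component of an intersection of zero sets of pole factors and $o_L\ge0$. A *polar chain* is a sequence of cosets $L_0\supset L_1\supset\cdots$ in which each step lowers the dimension by one and strictly increases $i$. A coset is *polar* if it ends a polar chain starting at $T$. This is the toric form of the recursive definition of Heckman and Opdam [HO]. Polar cosets are residual.

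For $h\in\mathcal H$, the functional $f\mapsto\tau(hf)$ on $\mathcal A$ is represented by a unique distribution $\mathfrak X^h$ on a finite union of sets $L^{\rm temp}$ (see §4). Let $\mathfrak Y^h$ be its $W_0$-average, and put $\mathfrak X=\mathfrak X^1$. The *central support* of $\tau$ is
$$K(k)=\bigcup_{h\in\mathcal H}\operatorname{supp}\mathfrak Y^h .$$
For real $k$ this is the central support of the Plancherel measure [O1, Theorem 5.4, Corollary 5.7].

### 1.2. Known results

**Theorem (Opdam [O1, Theorem 6.1]; see also [O2]).** *Let $k$ be real.*

- **(A)** *For each residual $L$ there is $w\in W_0$ with $wL^{\rm temp}\subset\operatorname{supp}\mathfrak X$.*
- **(B)** *Each residual $L$ has $o_L=0$.*
- **(C)** *If $L\ne M$ are residual, then $L^{\rm temp}\not\subset M^{\rm temp}$.*

*In particular, $K(k)$ is the union of the $L^{\rm temp}$ with $L$ residual.*

Opdam–Solleveld [OS] and Ciubotaru–Opdam [CO] later described how the discrete series and their formal degrees vary with positive parameters.

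For non-positive parameters there are classifications of simple modules under restrictions:

- Kazhdan–Lusztig [KL] treat equal parameters that are not roots of unity, including the tempered modules.
- Xi [X] treats equal parameters that are not roots of the Poincaré polynomial.
- Kato [K] treats type $C_n^{(1)}$ under assumptions on the three parameters.
- Antor [A] treats $G_2$ when the parameters generate a torsion-free group.

For equal parameters, the numbers $o_L$ can be studied through Vinberg's graded Lie algebras [Vi]. In that case Dawydiak [D] bounds the denominators of certain Plancherel integrals by a power of the Poincaré polynomial. I know of no earlier determination of the central support, or of $\max_Lo_L$, for general complex parameters.

### 1.3. New results

A *family* $\mathbf L$ is a collection of cosets
$$\mathbf L(k)=\zeta\exp(\lambda(k))\,T',\qquad k\in\mathbb C^d.$$
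Here $T'$ is a subtorus, $\zeta\in T$ has finite order, and $\lambda:\mathbb C^d\to\mathbb C\otimes Y$ is a linear map defined over $\mathbb Q$ with image orthogonal to $T'$. The centre of $\mathbf L(k)$ is $\lambda(\operatorname{Re}k)$. Invariants of $\mathbf L(k)$ are always computed with the parameter $k$.

Define $i_{\mathbf L}$, $o_{\mathbf L}$ and $m_{\mathbf L}$ as above, but count or delete only the factors that vanish on $\mathbf L(k)$ for *all* $k$. Thus $m_{\mathbf L}$ is a meromorphic function of $k$. Let $\mathcal G$ be the set of families with $o_{\mathbf L}=0$. This is the finite set of generic residual cosets, which is known explicitly [HO, O2, OS].

**Theorem 1.** *For every $k\in\mathbb C^d$, the following four sets are equal:*

1. *the central support $K(k)$;*
2. *the set $\Theta(k)$ of central characters of simple tempered modules;*
3. *the joint spectrum $\Sigma(k)=\{t:|z(t)|\le\|z\|\text{ for all }z\in\mathcal Z\}$ of $\mathcal Z$ on $\ell^2(W)$;*
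4. *the set $S(k)=\bigcup_{\mathbf L\in\mathcal G}\mathbf L(k)^{\rm temp}$.*

*The spectrum of $z\in\mathcal Z$ on $\ell^2(W)$ is $z(S(k))$. In the union it suffices to take those $\mathbf L$ for which $\mathbf L(\operatorname{Re}k)$ is residual, and for these $\mathbf L(k)$ is residual.*

In particular, the central support varies continuously with $k\in\mathbb C^d$. In general it is smaller than the union of all tempered residual cosets (§9).

For $J\subset S^a$ with $W_J$ finite, let $\mathcal H(W_J)\subset\mathcal H$ be the parahoric subalgebra. Its Schur elements $s_\chi$ are the Laurent polynomials in $v$ defined by the generic identity $\tau|_{\mathcal H(W_J)}=\sum_\chi\chi/s_\chi$. Define the *defect*
$$\operatorname{def}(k)=\max_{J,\chi}\operatorname{ord}_k s_\chi ,$$
where $\operatorname{ord}_k$ is the order of vanishing at the point $k\in\mathbb C^d$. The defect is zero exactly when all parahoric subalgebras are semisimple [GP, Theorem 7.4.7].

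**Theorem 2.** *As spaces of meromorphic functions on $\mathbb C^d$,*
$$\operatorname{span}_{\mathbb Q}\{m_{\mathbf L}:\mathbf L\in\mathcal G\}=\operatorname{span}_{\mathbb Q}\{1/s_\chi: W_J\text{ finite},\ \chi\in\operatorname{Irr}W_J\}.$$
*For every $k\in\mathbb C^d$, with the maximum taken over all cosets,*
$$\max_L o_L=\operatorname{def}(k).$$
*Assertion (B) holds if and only if all parahoric subalgebras are semisimple.*

**Theorem 3.** *For every $k\in\mathbb C^d$, assertion (A) holds for all polar cosets. If $\operatorname{def}(k)=0$, then all residual cosets are polar and*
$$K(k)=W_0\operatorname{supp}\mathfrak X=\bigcup_{L\text{ residual}}L^{\rm temp}.$$
*In that case (C) holds if and only if*
$$m_{\mathbf L}(\operatorname{Re}k)=0\ \Longrightarrow\ m_{\mathbf L}(k)=0\qquad\text{for all }\mathbf L\in\mathcal G.\tag{$*$}$$

So (A), (B) and (C) hold together exactly when the parahoric subalgebras are semisimple and $(*)$ holds. Both conditions are automatic for real $k$.

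The proofs use the theory for positive parameters as input. For non-real $k$ we do not claim that the single distribution $\mathfrak Y^1$ has support $K(k)$.

## 2. Quoted results and elementary facts

Let $|w|$ be the word length on $W$ for a finite generating set consisting of $S^a$ and elements of length zero. The following statements hold for **real** $k$.

**(P1)** [O1, Theorems 6.1, 7.1, Corollaries 6.2, 8.2; O2]. Every coset has $o_L\le0$, with equality exactly for residual cosets. Assertion (C) holds. For residual $L$, the function $\mu_L$ is regular on $L^{\rm temp}$. The set $\Theta(k)$ is the union of these $L^{\rm temp}$. The central characters of the discrete series are exactly the orbits of residual points.

**(P2)** [OS, §§4–5; CO, Theorem 1.1(g)]. A discrete series module $\delta$ with central character $W_0r$ has formal degree $\operatorname{fdeg}\delta\in\mathbb Q^\times m_{\{r\}}$.

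**(P3)** [OS, §4], following [R]. If $X=\mathbb ZR$, then $\operatorname{fdeg}\delta$ is an integer combination of the numbers $1/s_\chi(k)$.

**(P4)** The Plancherel formula [O2, §4], combined with (P2), is a finite sum
$$\tau(h)=\sum_j\kappa_j\int_{L_j^{\rm temp}}\operatorname{tr}\pi_{j,t}(h)\,\mu_{L_j}(t)\,dt .$$
Here $\kappa_j\in\mathbb Q$, the $L_j$ are residual, and the $\pi_{j,t}$ are finite-dimensional representations depending continuously on $t$.

**(P5)** [O2, §6]. The operator norm $\|N_w\|$ is bounded by a polynomial in $|w|$.

Statement (P5) extends to complex $k$. Indeed, the matrix entries of $N_w$ are polynomials with nonnegative coefficients in the numbers $v_s-v_s^{-1}$. They are therefore dominated by the entries for the positive parameter $\tilde v$ with $\tilde v_s-\tilde v_s^{-1}=|v_s-v_s^{-1}|$.

We use three more facts, valid for all $k$.

*Cartan decomposition.* We have $W=W_0X^+W_0$, and $N_{sw}=N_s^{\pm1}N_w$, and similarly on the right. Hence
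$$N_w=h\,\theta_x\,h',\qquad x\in X^+,\quad 1+|x|\asymp1+|w|,\tag{2.1}$$
where $h,h'$ are products of boundedly many $N_s^{\pm1}$ with $s\in S^a\cap W_0$.

*Parabolic subalgebras.* For $P\subset F$, let $\mathcal H_P$ be the subalgebra generated by the $N_{s_\alpha}$ with $\alpha\in P$ and the $\theta_x$ with $x\in\mathbb ZP$. By Bernstein's presentation, it is the affine Hecke algebra of the Coxeter group $W_P\ltimes\mathbb ZP$ with the inherited parameters. Suppose that $R_L=R\cap\mathbb ZP$ and $\operatorname{codim}L=|P|$. Then the restriction of $L$ to $\mathbb ZP$ is a point of the torus of $\mathcal H_P$, with the same $o$ and $m$ as $L$.

**Lemma 2.1.** *Let $k_j\to k$. Let $\pi_j$ be a simple $\mathcal H_{k_j}$-module with a weight $t_j$, where $t_j\to t$. Along a subsequence and in suitable bases, the matrices $\pi_j(N_w)$ converge to those of a nonzero $\mathcal H_k$-module with central character $W_0t$.*

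*Proof.* The module $\pi_j$ is a quotient of $\mathcal H_{k_j}\otimes_{\mathcal A}\mathbb C_{t_j}\cong\mathbb C^{|W_0|}$. The matrices of this induced module are continuous in $(k_j,t_j)$. Pass to a subsequence along which the kernels converge in a Grassmannian. ∎

## 3. Families, polar chains and wall crossing

Call $k$ *generic* if the coordinates of $\operatorname{Re}k$ are linearly independent over $\mathbb Q$.

A factor whose root is constant on $\mathbf L(k)$ takes there a value $1-\zeta'e^{\ell(k)}$, where $\zeta'$ is a root of unity and $\ell$ is a rational linear form. Unless this function vanishes identically, its zeros are simple and non-generic. Therefore $o_{\mathbf L}=o_{\mathbf L(k)}$ for generic $k$. By (P1), every family has $o_{\mathbf L}\le0$. For the same reason,
$$\operatorname{ord}_k m_{\mathbf L}=i_{\mathbf L}-i_{\mathbf L(k)}=-o_{\mathbf L(k)}\qquad(\mathbf L\in\mathcal G,\ k\in\mathbb C^d).\tag{3.1}$$

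**Lemma 3.1.** *Let $k\in\mathbb C^d$.*

(a) *If $L\subset M$ are cosets, there is a polar chain, possibly of length zero, from $M$ to a coset $N\supset L$ with $i_N\ge i_L$.*

(b) *A polar chain starting at $\mathbf M(k)$, with $\mathbf M\in\mathcal G$, is the specialization of a descending chain in $\mathcal G$ starting at $\mathbf M$.*

(c) *If $k$ is real and generic, then $\mathbf L\mapsto\mathbf L(k)$ is a bijection from $\mathcal G$ to the residual cosets.*

*Proof.* (a) A factor that vanishes on $L$ but not on $M$ vanishes on exactly one codimension-one coset $M'\subset M$ containing $L$. Hence $i_L-i_M=\sum_{M'}(i_{M'}-i_M)$. If $i_L>i_M$, then some $M'$ has $i_{M'}>i_M$. Replace $M$ by $M'$ and repeat.

(b) Let $N\subset M=\mathbf M(k)$ be the first step. A factor that vanishes on $N$ but not on $M$ has a root that is nonconstant on $M$. Its zero set in $\mathbf M$ is therefore a disjoint union of codimension-one families, and exactly one of these specializes to $N$.

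Conversely, let $\mathbf N\subset\mathbf M$ be a family that specializes to $N$. A factor that vanishes identically on $\mathbf N$ but not on $\mathbf M$ has a root that is nonconstant on $M$, so it vanishes on $N$ but not on $M$. Thus
$$0<i_N-i_M=\sum_{\mathbf N}(i_{\mathbf N}-i_{\mathbf M}).$$
Some $\mathbf N$ therefore has $o_{\mathbf N}\ge0$, and so lies in $\mathcal G$. Repeat.

(c) By (a) and (P1), residual cosets are polar, so (b) gives surjectivity. The coset $\mathbf L(k)$ determines $T'$ and $\lambda(k)$. By genericity it determines $\lambda$, and hence $\mathbf L$. ∎

By (c), for every $k$ and every $\mathbf L\in\mathcal G$, the coset $\mathbf L(k)$ is a component of an intersection of zero sets of pole factors. So it is residual exactly when $o_{\mathbf L(k)}\ge0$.

The *walls* of a coset $L$ are the hyperplanes of $\log|L|$ over which some factor that is nonconstant on $L$ has zeros. Let $y$ lie on exactly one wall, and let $y_\pm$ be nearby points on its two sides. The zeros over this wall form finitely many disjoint parallel cosets $M$. Each has the form $\{\psi_M=1\}$, where the $\psi_M$ are translates of one primitive character of $T^L$.

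Let $g$ be a rational function on $L$ whose poles lie in the zero sets of these nonconstant factors. If its poles along the $M$ are at most simple, the residue theorem in one variable gives
$$\int_{L_{y_+}}g-\int_{L_{y_-}}g=\pm\sum_M\int_{M_y}\big((1-\psi_M)g\big)\big|_M.\tag{3.2}$$
A factor that vanishes on $M$ but not on $L$ restricts to $1-\psi_M^n$ with $n\ne0$. Hence
$$\big((1-\psi_M)^{i_M-i_L}\mu_L\big)\big|_M\in\mathbb Q^\times\mu_M.\tag{3.3}$$

## 4. Support, tempered modules and spectrum

Fix $k\in\mathbb C^d$. Let $\mathcal D$ be the space of finite sums $u=\sum_{c\in V}u_c$, where $u_c$ is a distribution on $T_c$ supported on finitely many sets $L^{\rm temp}$ with $c_L=c$. This space is stable under multiplication by smooth functions, under $W_0$, and under unitary translations.

Opdam's residue lemma [O1, Lemma 3.4] allows complex coefficients. It says that if $\omega$ is a quotient of products of binomials with no denominator vanishing on $T_y$, then $f\mapsto\int_{T_y}f\omega$ is represented on $\mathcal A$ by an element of $\mathcal D$. For $\omega=\mu$, only residual cosets occur in the support. We need a quantitative form of uniqueness.

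**Lemma 4.1.** *Suppose that $u\in\mathcal D$ satisfies $|u(f)|\le C\max_{T_y}|f|$ for all $f\in\mathcal A$. Then $u_c=0$ whenever $|c|>|y|$. In particular, $\mathcal D\to\mathcal A^*$ is injective.*

*Proof.* Take $c$ of maximal norm with $u_c\ne0$, and suppose $|c|>|y|$. Then $\langle c,c'\rangle<|c|^2$ when $c'$ is $y$ or any other centre occurring in $u$. The subtori $T^L$ attached to $u_c$ span a rational subspace orthogonal to $c$. By rational approximation, there is $x\in X$ that is trivial on these subtori and has $x(c)>x(c')$ for all such $c'$.

The function $\theta_x$ takes finitely many values on $\operatorname{supp}u_c$, all of modulus $e^{x(c)}$. Since $u_c$ has finite order, the sequence $n\mapsto u_c(f\theta_x^n)$ satisfies a linear recurrence whose roots all have this modulus. The hypothesis, together with the obvious bounds for the other $u_{c'}$, shows that the sequence has strictly smaller exponential growth. So it vanishes identically, and $u_c(f)=0$ for all $f\in\mathcal A$. Since $\mathcal A$ is dense in $C^\infty(T_c)$, this is a contradiction.

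For injectivity, take $y=0$ and use density on $T_0$. ∎

Let $Q$ be the product of the pole factors, and let $y_0$ be deep in the negative chamber. For $h\in\mathcal H$ there is $g_h\in\mathcal A$ with
$$\tau(hf)=\int_{T_{y_0}}f\,g_h/Q\quad(f\in\mathcal A),\qquad g_1/Q=\mu.\tag{4.1}$$
For real $k$ this is [O3, Theorem 3.7].

To extend it, take $h=N_w$. Then (4.1) says that $\sum_x\tau(h\theta_x)\theta_{-x}$ is $g_h$ times the expansion of $1/Q$ in the positive roots. Both series have coefficients in $\mathbb Z[v^{\pm1}]$. Taking a positive $v$ with algebraically independent coordinates shows that $g_h\in\mathbb Z[v^{\pm1}][X]$ and that the identity holds for all $v$.

Thus $\mathfrak X^h\in\mathcal D$ exists and is unique. Uniqueness gives
$$\mathfrak X^{hf}=f\,\mathfrak X^h\quad(f\in\mathcal A),\qquad\mathfrak Y^{hh'}=\mathfrak Y^{h'h}.$$
Since $\mathcal H$ is finite over $\mathcal Z$, the set $K=K(k)$ is a closed subset of a finite union of sets $L^{\rm temp}$. Moreover,
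$$K=W_0\bigcup_h\operatorname{supp}\mathfrak X^h.\tag{4.2}$$
The inclusion $\subset$ is clear. For the converse, let $\phi$ be a smooth $W_0$-invariant function that vanishes near $K$. Then $(\phi\mathfrak X^h)(f)=\mathfrak Y^{hf}(\phi)=0$ for all $f\in\mathcal A$, so $\phi\mathfrak X^h=0$.

**Lemma 4.2.** *If $t\in\operatorname{supp}\mathfrak X^h$, then $|x(t)|\le1$ for all $x\in X^+$.*

*Proof.* Suppose not, and put $c=\log|t|$. There is $\xi$ in the open positive chamber with $\langle\xi,c\rangle>0$. Write $Q=Q'Q''$, where $Q'$ collects the factors that vanish at $t$. Then $Q''\mathfrak X^h$ represents $f\mapsto\int_{T_{y_0}}fg_h/Q'$.

The walls of $Q'$ are translates of root hyperplanes passing through $c$. So we may replace $y_0$ by $c-\epsilon\xi$, which has smaller norm than $c$ for small $\epsilon>0$. By Lemma 4.1, $Q''\mathfrak X^h$ vanishes on $T_c$. Since $Q''(t)\ne0$, this is a contradiction. ∎

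**Lemma 4.3.** *Let $E$ be a nonempty closed $W_0$-invariant subset of a finite union of sets $L^{\rm temp}$. For $t\notin E$ there is $z\in\mathcal Z$ with $|z(t)|>\max_E|z|$.*

*Proof.* Put $y=\log|t|$. Choose $f\in\mathcal A$ with $f(t)=1$ that vanishes on those of the given cosets that do not contain $t$. By the Stone–Weierstrass theorem on $T_y$, we may multiply $f$ by a further element of $\mathcal A$ so that also $|f|\le\frac12$ on $E\cap T_y$.

If $t\in L$ and $c_L\ne y$, then $\langle y,c_L\rangle=|c_L|^2<|y|^2$. So there is $x\in X$ with $x(c_L)<x(y)$ for all such $L$. For large $n$, the function $g=f\theta_x^n$ satisfies $|g(t)|>\max_E|g|$.

The power sums $z_j=\sum_{w\in W_0}(wg)^j$ satisfy $\limsup_j|z_j(t)|^{1/j}\ge|g(t)|$. One of them therefore has the required property. ∎

For $t\in T$, let $\mathcal O$ be the local ring of $W_0$-invariant holomorphic germs along $W_0t$. Put $\mathcal H^{(t)}=\mathcal O\otimes_{\mathcal Z}\mathcal H$. This algebra contains
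$$\mathcal A^{(t)}=\mathcal O\otimes_{\mathcal Z}\mathcal A=\prod_{t'\in W_0t}\mathcal O_{T,t'},$$
with primitive idempotents $e_{t'}$. By Nakayama's lemma, the simple $\mathcal H^{(t)}$-modules are the simple $\mathcal H$-modules with central character $W_0t$. The idempotent $e_{t'}$ projects onto the generalized weight space of $t'$.

Write $\rho_k(z)$ for the spectral radius of $z\in\mathcal Z$ on $\ell^2(W)$.

**Proposition 4.4.** *We have $K(k)=\Theta(k)=\Sigma(k)$. The spectrum of $z\in\mathcal Z$ is the image of this set under $z$.*

*Proof.* **$K\subset\Theta$.** Let $t\notin\Theta$. Call $t'\in W_0t$ *bad* if $|x(t')|>1$ for some $x\in X^+$. Every simple $\mathcal H^{(t)}$-module has a bad weight. Hence the bad idempotents generate the unit ideal, say $1=\sum_ih_ie_{t_i}h_i'$.

The germs of $\mathfrak X^h$ and $\mathfrak Y^h$ along $W_0t$ extend $\mathcal O$-linearly to $h\in\mathcal H^{(t)}$. By Lemma 4.2, $\mathfrak X^{he_{t_i}}=e_{t_i}\mathfrak X^h=0$. By the trace property, $\mathfrak Y^h=\sum_i\mathfrak Y^{h_i'hh_ie_{t_i}}=0$ near $W_0t$. So $t\notin K$.

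**$\Theta\subset\Sigma$.** We use the weighted-space argument of Combes and Thomas [CT]. Suppose that $z-\gamma$ is invertible on $\ell^2(W)$, where $\gamma\in\mathbb C$. Let $D_\epsilon$ be multiplication by $e^{\epsilon|w|}$. As $\epsilon\to0$, we have $D_\epsilon hD_\epsilon^{-1}\to h$ in norm for each generator $h$, and hence for each $h\in\mathcal H$. So for some $\epsilon>0$ there is a solution $f=\sum f_wN_w$ of $(z-\gamma)f=1$ with $f_w=O(e^{-\epsilon|w|})$.

Let $\pi$ be a simple tempered module with central character $W_0t$. By (2.1), $\|\pi(N_w)\|$ grows polynomially. Hence $\pi(f)$ converges and $(z(t)-\gamma)\pi(f)=1$. Thus $z(\Theta)$ lies in the spectrum of $z$, and $\Theta\subset\Sigma$.

**$\Sigma\subset K$.** By (2.1), $\tau(z^nN_w)=\mathfrak X^{h'h}(z^n\theta_x)$, where $x\in X^+$ and $h'h$ lies in a fixed finite set. These distributions have finite order. By (4.2) their supports lie in $K$, and by Lemma 4.2 we have $|\theta_x|\le1$ on each torus $T_c$ that carries them. Hence there is an exponent $B$ such that, for all $\epsilon>0$,
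$$|\tau(z^nN_w)|\le C_\epsilon(1+n+|w|)^B\big(\max_K|z|+\epsilon\big)^n.$$
Now $z^n=\sum_{|w|\le Cn}\tau(z^nN_{w^{-1}})N_w$, and $W$ has polynomial growth. So (P5) gives $\rho_k(z)\le\max_K|z|$. Each $t\in\Sigma$ satisfies $|z(t)|\le\rho_k(z)$ for all $z$, and therefore lies in $K$ by Lemma 4.3.

Finally, the spectrum of the operator $z$ lies in its spectrum in the norm closure of $\mathcal Z$. By Gelfand theory the latter is $z(\Sigma)$. ∎

## 5. Identification of the central support

We prove that $\Theta(k)=S(k)$. The following lemma is a version of the localization principle of Lusztig [L]; compare [BK].

**Lemma 5.1.** *The algebra $\mathcal H_k^{(t)}$, together with its idempotents $(e_{wt})_{w\in W_0}$, depends up to isomorphism only on the stabilizer of $t$ in $W_0$ and the integers $\operatorname{ord}_tc_\alpha$ for $\alpha\in R$.*

*Proof.* Bernstein's relation embeds $\mathcal H$ in $\mathbb C(T)\rtimes W_0$ by
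$$N_{s_\alpha}=v_\alpha+v_\alpha c_{-\alpha}(s_\alpha-1)\qquad(\alpha\in F).$$
Since $\mathcal O$ is flat over $\mathcal Z$, the algebra $\mathcal H^{(t)}$ embeds in the crossed product of $W_0$ with the meromorphic germs along $W_0t$. Its image is generated by $\mathcal A^{(t)}$ and the elements $c_{-\alpha}(s_\alpha-1)$.

In the charts $\xi\mapsto(wt)\exp\xi$, this crossed product and $\mathcal A^{(t)}$ depend only on the stabilizer of $t$. In the chart at $wt$, the function $c_{-\alpha}$ is a unit times $\alpha(\xi)^n$, where $n=\operatorname{ord}_tc_{-w^{-1}\alpha}$. Multiplying a generator by a unit of $\mathcal A^{(t)}$ does not change the algebra generated. ∎

**Step 1: generic $k$.** Choose a $\mathbb Q$-linear map $\psi:\mathbb R\to\mathbb R$ that sends each coordinate of $\operatorname{Re}k$ to the corresponding coordinate of $\operatorname{Im}k$. Put $\varphi(\gamma)=\gamma\, e^{i\psi(\log|\gamma|)}$. This is a group automorphism of $\mathbb C^\times$. It preserves absolute values, fixes the unit circle, and sends $e^{\ell(\operatorname{Re}k)}$ to $e^{\ell(k)}$ for every rational linear form $\ell$. It acts on $T$, commuting with $W_0$.

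The pairs $(\operatorname{Re}k,t)$ and $(k,\varphi t)$ have the same data in Lemma 5.1, and $|w\varphi t|=|wt|$ for all $w$. So their tempered modules correspond. By (P1) and Lemma 3.1(c),
$$\Theta(k)=\varphi\,\Theta(\operatorname{Re}k)=\varphi\,S(\operatorname{Re}k)=S(k).$$

**Step 2: $S(k)\subset\Theta(k)$ for all $k$.** Let $t\in\mathbf L(k)^{\rm temp}$. Choose generic $k_j\to k$ and $t_j\in\mathbf L(k_j)^{\rm temp}$ with $t_j\to t$. By Step 1 there are simple tempered modules with central characters $W_0t_j$. By Lemma 2.1, a subsequence converges to a module with central character $W_0t$. This module is tempered, because the eigenvalues of each $\theta_x$ converge.

**Step 3: $\Sigma(k)\subset S(k)$ for all $k$.** Fix $z\in\mathbb C[T]^{W_0}$ and a generic $u\in\mathbb R^d$. As an operator on the fixed space $\ell^2(W)$, the element $z$ depends holomorphically on the parameter. By Vesentini's theorem [Ve], the function $\gamma\mapsto\rho_{k+\gamma u}(z)$ is subharmonic on $\mathbb C$.

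On any circle $|\gamma|=\epsilon$, the parameter $k+\gamma u$ is generic with countably many exceptions. Step 1 and Proposition 4.4 give
$$\rho_k(z)\le\frac1{2\pi}\int_0^{2\pi}\ \max_{S(k+\epsilon e^{i\vartheta}u)}|z|\ d\vartheta .$$
The sets $S(k)$ vary continuously with $k$. Letting $\epsilon\to0$ gives $\rho_k(z)\le\max_{S(k)}|z|$. By Lemma 4.3, $\Sigma(k)\subset S(k)$.

Together with Proposition 4.4, this proves all of Theorem 1 except its last sentence.

## 6. Maximal families

Call $\mathbf L\in\mathcal G$ *$k$-maximal* if there is no $\mathbf M\in\mathcal G$ with $\mathbf M\supsetneq\mathbf L$ such that $\mathbf M(k)$ and $\mathbf L(k)$ have the same centre. This condition depends only on $\operatorname{Re}k$. The $k$-maximal families suffice in the union $S(k)$, so the next result completes the proof of Theorem 1.

**Proposition 6.1.** *If $\mathbf L$ is $k$-maximal, then $\mathbf L(k)$ is residual. Moreover, $\mathbf L$ is $k$-maximal if and only if $\mathbf L(\operatorname{Re}k)$ is residual.*

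*Proof.* The first assertion, applied at $\operatorname{Re}k$, implies the second. Indeed, a family that is not maximal lies in a larger maximal one with the same centre, and then (C) shows that $\mathbf L(\operatorname{Re}k)$ is not residual.

For the first assertion, conjugate so that the roots constant on $\mathbf L$ have a basis $P\subset F$. We may assume $P\neq\emptyset$, and we work in $\mathcal H_P$. Let $r(k)$ be the restriction of $\mathbf L(k)$ to $\mathbb ZP$, and let $c(k)\in\mathbb RP^\vee$ be the centre of $\mathbf L(k)$. Recall Casselman's criterion [O2, §2]: for positive parameters, a simple module is a discrete series exactly when $\log|t|$ is a strictly negative combination of the simple coroots for each weight $t$.

*Choice of parameters.* Put $k_j=k+u/j$. We choose $u\in\mathbb C^d$ outside a null set, so that:

- no nonzero rational linear form vanishes at $u$;
- for each $j\ge1$, the coordinates of $e^{k_j}$ are algebraically independent, and so are those of $e^{\operatorname{Re}k_j}$.

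For $w\in W_P$ and $P'\subset P$, expand the orthogonal projection of $wc(k+\epsilon u)$ to $\mathbb RP'^\vee$ in simple coroots. The coefficients are finitely many affine functions of the real variable $\epsilon$. Choose $j_0$ so that each has constant sign on $(0,1/j_0]$, and put $k^*=\operatorname{Re}k_{j_0}$.

By (P1), there is a discrete series $\delta$ at $k^*$ with central character $W_Pr(k^*)$. Let $E$ be the set of $w\in W_P$ for which $wr(k^*)$ is a weight of $\delta$. For $w\in E$, all coroot coefficients of $wc(k)$ are $\le0$.

*These coefficients are strictly negative.* Suppose not. Choose $w\in E$ such that the support $P'\subsetneq P$ of $wc(k)$ is minimal. The generalized weight spaces of $\delta$ indexed by $E\cap W_{P'}w$ span an $\mathcal H_{P'}$-module.

For $w'$ in this set, $w'c(k)$ lies in $\mathbb RP'^\vee$. By minimality, all its $P'$-coefficients are strictly negative. By the choice of $j_0$, the same holds for the projection of $w'c(k^*)$. So the constituents of this $\mathcal H_{P'}$-module are discrete series. By (P1), $wr(k^*)$ restricts to a residual point for $\mathcal H_{P'}$.

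Let $T^{P'}$ be the identity component of $\bigcap_{\alpha\in P'}\ker\alpha$. Since $k^*$ is generic, the family $(w\mathbf L)T^{P'}$ lies in $\mathcal G$. It strictly contains $w\mathbf L$, and its centre at $k$ is $wc(k)$. This contradicts maximality.

*The formal degree as a rational series.* Let $w$ range over $W_P\ltimes\mathbb ZP$, with length $l(w)$, and put
$$G(\xi)=\sum_w\operatorname{tr}\delta(N_w)\operatorname{tr}\delta(N_{w^{-1}})\,\xi^{l(w)}.$$
This is a rational function, by the recursion for generalized Poincaré series (cf. [G]). Indeed, the matrices $\xi^{l(w)}\delta(N_w)\otimes\delta(N_{w^{-1}})^{\top}$ are multiplicative when lengths add. Let $\Phi_J$ be their sum over a standard parabolic subgroup $W_J$. If $W_J$ is finite, then $\Phi_J$ is a polynomial. If $W_J$ is infinite, inclusion–exclusion over descent sets gives $\sum_{I\subset J}(-1)^{|I|}\Phi_I^{-1}=0$. Rationality follows by induction on $|J|$.

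By (2.1), $G$ has radius of convergence greater than $1$. Schur orthogonality and (P2) give
$$G(1)=\dim\delta/\operatorname{fdeg}\delta=\kappa/m_{\mathbf L}(k^*),\qquad\kappa\in\mathbb Q^\times.$$

*Galois conjugation.* Choose field automorphisms $\sigma_j$ of $\mathbb C$ that fix $\overline{\mathbb Q}$ and send $e^{\ell(k^*)}$ to $e^{\ell(k_j)}$ for all rational forms $\ell$. Applying $\sigma_j$ to the matrices of $\delta$ gives a simple module $\pi_j$ at $k_j$. Its weights are the $wr(k_j)$ with $w\in E$. By Lemma 2.1, we may assume that $\pi_j\to\pi$.

By the strict negativity proved above, $\pi(\theta_x)$ has spectral radius less than $1$ for each nonzero dominant $x\in\mathbb ZP$. The dominant monoid is finitely generated. So (2.1) gives $\|\pi_j(N_w)\|\le Ce^{-\epsilon l(w)}$ for some $\epsilon>0$, uniformly for large $j$.

Hence the series $G_j$ attached to $\pi_j$ has radius of convergence greater than $1$, and $G_j(1)$ is bounded in $j$. The series $G_j$ is obtained by applying $\sigma_j$ to the coefficients of the rational function $G$. Therefore
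$$G_j(1)=\sigma_j(G(1))=\kappa/m_{\mathbf L}(k_j).$$
By (3.1) and the choice of $u$, we have $|m_{\mathbf L}(k_j)|\asymp j^{\,o_{\mathbf L(k)}}$. Thus $o_{\mathbf L(k)}\ge0$. ∎

## 7. Proof of Theorem 2

**Lemma 7.1.** *Let $k$ be real and $L$ residual. If $\mu_L$ has no pole on $L_y$, then*
$$\int_{L_y}\mu_L\in\sum_{M\subset L\text{ residual}}\mathbb Q\,m_M.$$

*Proof.* We use induction on $\dim L$. The statement is clear for points.

Move $y$ slightly so that it lies on no wall. Then move it to infinity along a general ray in $\log|L|$, which crosses the walls one at a time. Since $a_\alpha b_\alpha=v_\alpha^2$, we have $v_\alpha^2c_\alpha c_{-\alpha}\to1$ as $\alpha\to0$ or $\alpha\to\infty$. So $\mu_L\to m_L$ uniformly on $L_y$, and the integral equals $m_L$ beyond the last wall.

If $\mu_L$ has a pole along a codimension-one coset $M$, then $i_M>i_L$. By (P1), $M$ is residual and the pole is simple. By (3.2) and (3.3), each wall contributes a rational combination of integrals $\int_{M_{y'}}\mu_M$, with $y'$ on no wall of $M$. The induction hypothesis applies to these. ∎

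**The two spans are equal.** All the functions concerned lie in $\overline{\mathbb Q}(v^{1/n})$ for some $n$. Fix a real $k$ for which the coordinates of $e^k$ are algebraically independent. Evaluation at $k$ is injective on this field. By Lemma 3.1(c), it suffices to compare the $\mathbb Q$-span of the numbers $m_L$, for $L$ residual, with that of the numbers $1/s_\chi(k)$.

Let $e\in\mathcal H(W_J)$ be a primitive idempotent of type $\chi$, so that $\tau(e)=1/s_\chi(k)$. In (P4), $\operatorname{tr}\pi_{j,t}(e)$ is an integer that depends continuously on $t$. It is therefore constant, and
$$1/s_\chi(k)\in\sum_j\mathbb Q\int_{L_j^{\rm temp}}\mu_{L_j}.$$
By (P1) and Lemma 7.1, this lies in the span of the $m_L$.

Conversely, let $L$ be residual. After conjugation, $R_L$ has a basis $P\subset F$. The case $P=\emptyset$ gives $m_T=1$, which corresponds to $J=\emptyset$. Otherwise, by (P1) and (P2), $m_L$ is a rational multiple of the formal degree of a discrete series of $\mathcal H_P$. By (P3), it is a rational combination of inverse Schur elements of parahoric subalgebras of $\mathcal H_P$.

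These are also Schur elements for $\mathcal H$. To see this, let $W'$ be a finite standard parabolic subgroup of $W_P\ltimes\mathbb ZP$. Its fixed space in $\mathbb R\otimes X$ is invariant under translation by $(P^\vee)^\perp$. So every affine root vanishing on this space has its gradient in $R^\vee\cap\mathbb RP^\vee$. It follows that $W'$ is the full pointwise stabilizer of this space in $W_0\ltimes\mathbb ZR$. It is therefore conjugate to some $W_J$, and conjugation preserves parameters.

**The maximal excess.** The function $\operatorname{ord}_k$ is a valuation. So the largest value of $-\operatorname{ord}_k$ on a finite-dimensional space of meromorphic functions can be computed on any spanning set. By (3.1), for every complex $k$,
$$\max_{\mathbf L\in\mathcal G}o_{\mathbf L(k)}=\operatorname{def}(k).$$
Now let $L$ be any coset. By Lemma 3.1(a), there is a polar coset $N\supset L$ with $i_N\ge i_L$, and hence $o_N\ge o_L$. By Lemma 3.1(b), $N=\mathbf N(k)$ for some $\mathbf N\in\mathcal G$. So $\max_Lo_L=\operatorname{def}(k)$, and the maximum is attained at a residual coset. This also proves the criterion for (B). ∎

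## 8. Proof of Theorem 3

**Assertion (A) for polar cosets.** For $y\in V$ on no wall, let $\mathfrak X_y\in\mathcal D$ represent $f\mapsto\int_{T_y}f\mu$. Let $\mathcal M\subset\mathcal D\subset\mathcal A^*$ be the $\mathcal A$-module generated by the $\mathfrak X_y$.

We claim that $f\mapsto\int_{L_y}f\mu_L$ lies in $\mathcal M$ whenever $L$ is polar and $y\in\log|L|$ lies on no wall of $L$. This holds for $L=T$.

Suppose it holds for $L$, and let $M\subset L$ be the next step of a polar chain. A point of $\log|M|$ that is on no wall of $M$ lies on exactly one wall of $L$. Choose a polynomial $p$ in $\psi_M$ that equals $1$ on $M$ and vanishes to high order on the other zero cosets over this wall. Apply (3.2) to
$$g=f\,p\,(1-\psi_M)^{i_M-i_L-1}\mu_L .$$
Regular functions on $L$ extend to $T$. So (3.3) gives the claim for $M$.

Now fix a polar $L$. Clearing denominators, we find that $\mathcal M$ contains $f\mapsto\int_{L^{\rm temp}}fg$ for a nonzero regular function $g$ on $L$. Hence $L^{\rm temp}\subset\bigcup_y\operatorname{supp}\mathfrak X_y$.

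Let $U\subset L^{\rm temp}$ be the dense set on which the only vanishing factors are those that vanish on all of $L$. Choose $t\in U$ and $y$ with $t\in\operatorname{supp}\mathfrak X_y$. Write $\mu=\mu'P''/Q''$, where $\mu'$ collects the factors that vanish on $L$. Let $u_y\in\mathcal D$ represent $f\mapsto\int_{T_y}f\mu'$. Then $Q''\mathfrak X_y=P''u_y$, so the supports of $\mathfrak X_y$ and $u_y$ meet $U$ in the same set.

By uniqueness, $u_y$ is invariant under unitary translations in $T^L$. Hence $L^{\rm temp}\subset\operatorname{supp}u_y$.

The distribution $u_y$ depends only on the chamber of $y$ for the walls of $\mu'$. These walls are translates of root hyperplanes passing through $c_L$. As in [O1, Proposition 2.8], that chamber therefore contains $w^{-1}y_0$ for some $w\in W_0$. It follows that $U$, and hence $L^{\rm temp}$, lies in
$$\operatorname{supp}\mathfrak X_{w^{-1}y_0}=w^{-1}\operatorname{supp}\mathfrak X .$$

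**Defect zero.** Suppose $\operatorname{def}(k)=0$, so that $o_N\le0$ for all cosets $N$. If $L$ is residual, the coset $N$ in Lemma 3.1(a) satisfies
$$\operatorname{codim}N\ge i_N\ge i_L=\operatorname{codim}L,$$
so $N=L$. Thus $L$ is reached by a polar chain from any coset containing it. In particular $L$ is polar. Theorem 1, assertion (A) and (4.2) now give
$$K(k)\subset\bigcup_{L\text{ residual}}L^{\rm temp}\subset W_0\operatorname{supp}\mathfrak X\subset K(k).$$

**The criterion for (C).** Keep the assumption $\operatorname{def}(k)=0$. By Theorem 2, each $m_{\mathbf L}$ is holomorphic at $k$ and at $\operatorname{Re}k$. By (3.1) and Proposition 6.1, condition $(*)$ says that $\mathbf L$ is $k$-maximal whenever $\mathbf L(k)$ is residual.

Suppose this fails for $\mathbf L$. Then there is a $k$-maximal $\mathbf M\supsetneq\mathbf L$ with the same centre at $k$. Both $\mathbf L(k)$ and $\mathbf M(k)$ are residual, and their tempered forms are nested. So (C) fails.

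Conversely, let $L\ne M$ be residual with $L^{\rm temp}\subset M^{\rm temp}$. Then $L\subsetneq M$ and $c_L=c_M$. There are polar chains from $T$ to $M$ and from $M$ to $L$. Lemma 3.1(b) lifts them to families $\mathbf L\subsetneq\mathbf M$ in $\mathcal G$. Then $\mathbf L(k)=L$ is residual, but $\mathbf L$ is not $k$-maximal. So $(*)$ fails. ∎

## 9. Two examples

**Assertion (C) can fail in defect zero.** Take rank one with equal parameters $v^2=q$, where $|q|=1$ and $q\ne\pm1$. The parahoric subalgebras are semisimple. The residual points $\alpha=q^{\pm1}$ lie in $T^{\rm temp}$.

**A residual point can lie outside the central support.** Take $X=\mathbb Z^4$ and $R=\{\pm e_i,\ \pm e_i\pm e_j\}$, and fix a real $q>1$. For long roots put $v_\alpha^2=q$. For short roots put $v_\alpha=-iq^2$ and $v'_\alpha=i$, so that $a_\alpha=-b_\alpha=q^2$.

At $t=(q^2,q^3,q^3,q^4)$, six pole factors vanish: two from $t_1=q^2$ and four from $t_i/t_j=q$. Two zero factors vanish, from $t_2=t_3$. So $t$ is a residual point.

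By the classification of generic residual cosets [HO, §4; OS], the coordinates of a member of $\mathcal G$ are of the following kinds, up to $W_0$:

- $aq^{n}$, where $n$ runs over the contents of one Young diagram;
- $-bq^{n}$, where $n$ runs over the contents of a second Young diagram;
- strings $u,uq,uq^2,\dots$ with $u$ free.

Here $a,b$ are the values of $a_\alpha,b_\alpha$ on short roots. On a tempered form, the coordinates of a string have modulus between $q^{-3/2}$ and $q^{3/2}$. So $t\in S(k)$ would require two Young diagrams with combined contents $\{0,1,1,2\}$. There is only one box of content $0$, so one diagram would be empty and the other a hook. A hook has at most one box of content $1$. Hence $t\notin S(k)=K(k)$.

Thus Opdam's description by all residual cosets does not extend to arbitrary complex parameters, whereas the description in Theorem 1 does.

## References

- [A] J. Antor, *Geometric realizations of affine Hecke algebras with unequal parameters*, arXiv:2505.02942.
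- [BK] J. Brundan, A. Kleshchev, *Blocks of cyclotomic Hecke algebras and Khovanov–Lauda algebras*, Invent. Math. 178 (2009).
- [CO] D. Ciubotaru, E. Opdam, *A uniform classification of discrete series representations of affine Hecke algebras*, Algebra Number Theory 11 (2017); arXiv:1510.07274.
- [CT] J.-M. Combes, L. Thomas, *Asymptotic behaviour of eigenfunctions for multiparticle Schrödinger operators*, Comm. Math. Phys. 34 (1973).
- [D] S. Dawydiak, *Denominators in Lusztig's asymptotic Hecke algebra via the Plancherel formula*, arXiv:2110.07148.
- [G] A. Gyoja, *A generalized Poincaré series associated to a Hecke algebra of a finite or p-adic Chevalley group*, Japan. J. Math. 9 (1983).
- [GP] M. Geck, G. Pfeiffer, *Characters of finite Coxeter groups and Iwahori–Hecke algebras*, Oxford, 2000.
- [HO] G. Heckman, E. Opdam, *Yang's system of particles and Hecke algebras*, Ann. of Math. 145 (1997).
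- [K] S. Kato, *An exotic Deligne–Langlands correspondence for symplectic groups*, Duke Math. J. 148 (2009).
- [KL] D. Kazhdan, G. Lusztig, *Proof of the Deligne–Langlands conjecture for Hecke algebras*, Invent. Math. 87 (1987).
- [L] G. Lusztig, *Affine Hecke algebras and their graded version*, J. Amer. Math. Soc. 2 (1989).
- [O1] E. Opdam, *The central support of the Plancherel measure of an affine Hecke algebra*, Moscow Math. J. 7 (2007); arXiv:1310.4016.
- [O2] E. Opdam, *On the spectral decomposition of affine Hecke algebras*, J. Inst. Math. Jussieu 3 (2004); arXiv:math/0101007.
- [O3] E. Opdam, *A generating function for the trace of the Iwahori–Hecke algebra*, Progr. Math. 210 (2003).
- [OS] E. Opdam, M. Solleveld, *Discrete series characters for affine Hecke algebras and their formal degrees*, Acta Math. 205 (2010); arXiv:0804.0026.
- [R] M. Reeder, *Formal degrees and L-packets of unipotent discrete series representations of exceptional p-adic groups*, J. Reine Angew. Math. 520 (2000).
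- [Ve] E. Vesentini, *On the subharmonicity of the spectral radius*, Boll. Un. Mat. Ital. (4) 1 (1968).
- [Vi] È. Vinberg, *The Weyl group of a graded Lie algebra*, Math. USSR Izv. 10 (1976).
- [X] N. Xi, *Representations of affine Hecke algebras and based rings of affine Weyl groups*, J. Amer. Math. Soc. 20 (2007).
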